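\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{xmpl}[thrm]{Example}
\newtheorem{fact}[thrm]{Fact}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\numberwithin{equation}{section}

\title{Rigidity and zero-dimensional spectrum of episturmian words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
Sturmian words code rotations, so their spectrum is discrete. The same was once expected of {\em Arnoux-Rauzy words}, but some of these are weakly mixing. We prove a substitute that holds for {\em every} episturmian word, on any alphabet and with no hypothesis on the directive word: the whole spectrum is carried by a set of Hausdorff dimension zero. More precisely, all but an $\varepsilon$-fraction of any spectral measure lies in $\exp(O(\log N/\log\log N))$ arcs of length $1/N$, and this bound is optimal on three letters. Moreover, every aperiodic episturmian system is {\em rigid} and of {\em rank one}. The same holds for aperiodic morphic images. These results rest on a combinatorial inequality. In an Arnoux-Rauzy word on $d$ letters, let $\delta_r$ be the total frequency of the factors that have the length of the $r$-th {\em standard word} without being anagrams of it; then $\sum_r\delta_r\le 4d^2$. Rank one is deduced from this by means of {\em quasiperiods}.
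\medskip

\noindent {\bf Keywords}: episturmian word; Arnoux-Rauzy sequence; quasiperiodicity; abelian equivalence; rank one; rigidity; spectral measure.
\vspace{0.1cm}\\
MSC (2020): 68R15; 37B10; 37A30.
\end{abstract}
\hrule

\section{Introduction}

Since the work of Morse and Hedlund \cite{MH}, {\em Sturmian words} have been known both as the aperiodic words with the fewest factors and as the codings of irrational rotations of the circle. By the second description, their dynamical systems have discrete spectrum.

The {\em Arnoux-Rauzy words} \cite{AR} and the {\em episturmian words} \cite{DJP,JP} extend the first description to larger alphabets. A central problem about them has been to find out what remains of the second. Rauzy \cite{Ra} showed that the Tribonacci word codes a rotation of the two-dimensional torus, and it was conjectured that every ternary Arnoux-Rauzy word does so. Cassaigne, Ferenczi and Zamboni \cite{CFZ} disproved this by constructing unbalanced examples. Cassaigne, Ferenczi and Messaoudi \cite{CFM} then gave weakly mixing ones, which have no non-trivial eigenvalue at all.

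The positive results obtained since then restrict the {\em directive word}. The spectrum is discrete when the directive word is periodic (Berth\'e, Jolivet and Siegel \cite{BJS} on three letters, Barge \cite{Ba} in general). On three letters it is also discrete for almost every directive word, and for linearly recurrent words whose directive word is recurrent (Berth\'e, Steiner and Thuswaldner \cite{BST}); see also \cite{ACFH}. These results go through a Pisot or balance property, and such properties fail for some Arnoux-Rauzy words.

There is, however, a structural property that never fails. Glen, Lev\'e and Richomme \cite{GLR} proved that a standard episturmian word is covered by each of its long palindromic prefixes. Such a word is therefore {\em multi-scale quasiperiodic} in the sense of Marcus and Monteil \cite{MM}, and so it is uniquely ergodic. Here we use the same palindromes to determine how far an arbitrary episturmian system can be from a rotation.

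Section~\ref{S:prelim} contains the definitions and the facts we need. In Section~\ref{S:anagrams}, we prove our combinatorial result (Theorem~\ref{T:anagrams}): the frequencies of the factors that have the length of a standard word, but are not anagrams of it, form a convergent series. The sum is bounded in terms of the alphabet only. For the Fibonacci word there is one such factor for each standard word, namely the singular word of Wen and Wen \cite{WW}. On larger alphabets their number can be unbounded. Our starting point, which is to compare the images of $ab$ and $ba$, comes from the balanced pair method (see \cite{SS}). The new ingredient is a quantity that never increases along the directive word, whatever that word is.

In Section~\ref{S:rankone}, we combine this with quasiperiodicity to show that every aperiodic episturmian system is rigid and of rank one (Theorem~\ref{T:rankone}). For systems with discrete spectrum, rank one is a theorem of del Junco \cite{dJ1}. Related covering numbers were computed by Chekhova, Hubert and Messaoudi \cite{CHM} for the Tribonacci word. To our knowledge, simplicity of the spectrum on three letters, which follows from rank one, is already due to Chekhova.

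Section~\ref{S:spectrum} contains our main result (Theorem~\ref{T:dimension}). Up to an arbitrarily small mass, any spectral measure of any episturmian word lies in $\exp(O(\log N/\log\log N))$ arcs of length $1/N$. Discrete spectrum would mean a bounded number of arcs. In particular, the spectrum and the diffraction are always carried by a set of dimension zero, even in the weakly mixing case. Lastly, we give a ternary Arnoux-Rauzy word that attains this bound (Theorem~\ref{T:sharp}).

\section{Episturmian words and their subshifts}\label{S:prelim}

We follow \cite{GLR} for words and morphisms, and \cite{Fe} for ergodic theory.

\subsection{Notation and terminology}

Let $\cA$ be an alphabet with $d\ge2$ letters. Positions in words are numbered from $0$. We write $|v|$ for the length of $v$, and $P_j(v)$ for its prefix of length $j$. Two finite words are {\em anagrams} (or are abelian equivalent) if each letter occurs equally often in both. A word $q$ is a {\em quasiperiod} of an infinite word if every position of the infinite word lies in an occurrence of $q$.

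We set $\TT=\mathbb R/\ZZ$ and $e(\theta)=e^{2\pi i\theta}$. The distance from a real number $\theta$ to $\ZZ$ is denoted by $\|\theta\|$.

\subsection{Epistandard words and morphisms}

For $x\in\cA$, the morphisms $L_x$ and $R_x$ both fix $x$, and $L_x(a)=xa$, $R_x(a)=ax$ for $a\ne x$. Note that $L_x(v)x=xR_x(v)$ for every word $v$.

Let $\Delta=x_1x_2x_3\cdots$ be an infinite word over $\cA$. For $n\ge0$, we put
\[
\mu_n=L_{x_1}\cdots L_{x_n},\qquad u_n=Pal(x_1\cdots x_n),\qquad \ell_n=|u_n|,\qquad h_n(a)=|\mu_n(a)|.
\]
Here $Pal(\varepsilon)$ is the empty word, and $Pal(wa)$ is the shortest palindrome beginning with $Pal(w)a$. The {\em epistandard word} directed by $\Delta$ is $\bs=\lim u_n$. An {\em episturmian word} is an infinite word having the same factors as an epistandard word. We use two results of \cite{JP}, both recalled in \cite{GLR}:
\begin{itemize}
\item $Pal(x_1\cdots x_na)=\mu_n(a)u_n$ for every letter $a$; in particular, $u_{n+1}=\mu_n(x_{n+1})u_n$;
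\item $\bs=\mu_n(\bs^{(n)})$, where $\bs^{(n)}$ is the epistandard word directed by $x_{n+1}x_{n+2}\cdots$.
\end{itemize}
The second result cuts $\bs$ into words $\mu_n(a)$, which we call the {\em blocks of level~$n$}.

\begin{fact}\label{F:basic} Let $n\ge0$.
\begin{enumerate}
\item[$i)$] For all words $v$, $v'$, the word $\mu_n(v)u_n$ is a prefix of $\mu_n(vv')u_n$. In particular it begins with $u_n$, and every block of level $n$ is followed by $u_n$ in $\bs$.
\item[$ii)$] $h_n(a)\le\ell_n+1$ for all $a$, and $h_n(a)\le\ell_n$ if $a$ occurs in $x_1\cdots x_n$.
\item[$iii)$] $h_n(a)+h_n(b)\ge\ell_n+2$ if $a\ne b$.
\end{enumerate}
\end{fact}

Item $i)$ holds because $\mu_n(a)u_n$ begins with $u_n$ for every letter $a$. Items $ii)$ and $iii)$ follow by induction, since with $x=x_{n+1}$ we have $\ell_{n+1}=\ell_n+h_n(x)$, $h_{n+1}(x)=h_n(x)$, and $h_{n+1}(a)=h_n(a)+h_n(x)$ for $a\ne x$.

\medskip
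{\em From now on, every letter of $\cA$ occurs infinitely often in $\Delta$}, so that $\bs$ is an Arnoux-Rauzy word. We also fix a non-erasing morphism $\varphi$ from $\cA^*$ to some free monoid such that
\[
\bt=\varphi(\bs)
\]
is aperiodic, and we put $\Lambda=\max_a|\varphi(a)|$. This setting includes all aperiodic episturmian words:

\begin{fact}\label{F:reduction}
Every aperiodic episturmian word has the same factors as a word $\bt$ of the above form.
\end{fact}

Indeed, let $\bs'$ be an aperiodic epistandard word. At least two letters occur infinitely often in its directive word. For $n$ large, $\bs'$ is the image under a morphism $\mu_n$ of an Arnoux-Rauzy word over these letters.

\subsection{Quasiperiods and frequencies}

The first result below follows from items $i)$ and $ii)$ of Fact~\ref{F:basic}.

\begin{thrm}\label{T:GLR} {\em \cite[Section~4.4]{GLR}}
If every letter of $\cA$ occurs in $x_1\cdots x_n$, then $u_n$ is a quasiperiod of $\bs$, and hence $\varphi(u_n)$ is a quasiperiod of $\bt$.
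\end{thrm}

\begin{thrm}\label{T:MM} {\em \cite{MM}}
An infinite word with infinitely many quasiperiods is uniformly recurrent, its subshift has a unique invariant probability measure, and each of its factors has a frequency.
\end{thrm}

Theorem~\ref{T:MM} applies to $\bs$, to $\bt$ and to each $\bs^{(n)}$. We may therefore define $f_n(a)$ as the density of the set of positions of $\bs$ at which a block $\mu_n(a)$ of level $n$ starts. With $x=x_{n+1}$, we have
\begin{equation}\label{E:freq}
f_n(a)=f_{n+1}(a)\quad(a\ne x),\qquad f_n(x)=f_{n+1}(x)+\sum_{a\ne x}f_n(a).
\end{equation}

\subsection{Standard words}

Write $\Delta=z_1^{k_1}z_2^{k_2}z_3^{k_3}\cdots$, where the $z_r$ are letters, $z_r\neq z_{r+1}$ and $k_r\ge1$. The $k_r$ are the {\em weak partial quotients} of $\bs$. Let $n_r=k_1+\cdots+k_{r-1}$. The $r$-th {\em standard word} of $\bs$ is
\[
w_r=\mu_{n_r}(z_r).
\]
Observe that $w_r=\mu_n(z_r)$ whenever $n_r\le n\le n_{r+1}$. Also $w_{r+1}=w_r^{k_r}\mu_{n_r}(z_{r+1})$, so the integers
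\[
p_r=|\varphi(w_r)|
\]
increase strictly.

\begin{lmm}\label{L:lengths}
For all $r\ge1$, we have $\ell_{n_r}+2\le 2|w_r|$,
\[
p_r\ge\prod_{i<r}\Bigl(1+\frac{k_i}2\Bigr)\qquad\mbox{and}\qquad p_{r+1}\le3\Lambda k_r\,p_r .
\]
\end{lmm}

\begin{proof}
The first inequality is an equality for $r=1$. For $r\ge2$ it follows from Fact~\ref{F:basic}$\,iii)$, because $h_{n_r}(z_r)>h_{n_r}(z_{r-1})$. Since $\ell_{n_{r+1}}=\ell_{n_r}+k_r|w_r|$, we get $\ell_{n_{r+1}}+2\ge(\ell_{n_r}+2)(1+k_r/2)$, and also $|w_{r+1}|\le\ell_{n_{r+1}}+1\le3k_r|w_r|$. The other two inequalities follow, as $|w_r|\le p_r\le\Lambda|w_r|$.
\end{proof}

\subsection{Rigidity, rank and spectral measures}

Let $X$ be the set of bi-infinite words all of whose factors occur in $\bt$. Let $T$ be the shift on $X$, and $\nu$ the unique invariant probability measure. We call $(X,T,\nu)$ the {\em system of $\bt$}. It has no periodic point. For $n\in\ZZ$, put
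\[
D(n)=\nu\{\xi\in X\mid \xi_0\ne\xi_n\}.
\]
For $n\geq0$, this is the density of the set of positions $i$ with $\bt_i\ne\bt_{i+n}$. Clearly
\begin{equation}\label{E:subadd}
D(-n)=D(n),\qquad D(m+n)\le D(m)+D(n).
\end{equation}
If $[v]$ denotes the set of points of $X$ in which $v$ occurs at position $0$, then
\begin{equation}\label{E:cyl}
\nu\bigl([v]\,\triangle\,T^{-n}[v]\bigr)\le|v|\,D(n).
\end{equation}

The system is {\em rigid} if there is a sequence $m_r\to\infty$ such that $\nu(B\,\triangle\, T^{-m_r}B)\to0$ for every measurable set $B$. It has {\em rank one} if, for every finite measurable partition and every $\varepsilon>0$, there are disjoint sets $F,TF,\dots,T^{p-1}F$ such that each atom of the partition differs from a union of some of these sets by a set of measure less than $\varepsilon$.

The {\em spectral measure} $\sigma_g$ of $g\in L^2(X,\nu)$ is the measure on $\TT$ given by $\int e(n\theta)\,d\sigma_g=\langle g\circ T^n,g\rangle$. The spectrum is {\em discrete} if every $\sigma_g$ is purely atomic. The {\em diffraction measure} $\sigma_\bt$ is the sum of the spectral measures of the indicators of the sets $[b]$, with $b$ a letter. It is a probability measure, and its Fourier coefficients are $1-D(n)$.

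\section{Anagrams of standard words}\label{S:anagrams}

Let $\delta_r$ be the density of the set of positions of $\bs$ at which the factor of length $|w_r|$ is not an anagram of $w_r$. The aim of this section is to prove:

\begin{thrm}\label{T:anagrams}
For every directive word, we have $\delta_r\le1/k_r$ for all $r$, and
\[
\sum_{r\ge1}\delta_r\le4d^2 .
\]
\end{thrm}

\subsection{Comparing the images of $ab$ and $ba$}

\begin{dfntn}
Let $n\ge0$ and $a,b,c\in\cA$.
\begin{itemize}
\item $H_n(a,b)$ is the number of lengths $j$ such that $P_j(\mu_n(ab)u_n)$ and $P_j(\mu_n(ba)u_n)$ are not anagrams.
\item $\rho_n^c(a,b)$ is the number of lengths $j$ with $\ell_n<j\le\ell_n+h_n(c)$ such that $P_j(\mu_n(ac)u_n)$ and $P_j(\mu_n(bc)u_n)$ are not anagrams.
\end{itemize}
\end{dfntn}

Being anagrams is an equivalence relation, so each $\rho_n^c$ is a pseudo-metric on $\cA$. For $a\ne b$, we have $H_0(a,b)=\rho_0^c(a,b)=1$.

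\begin{xmpl}
For the Tribonacci word, $\Delta=(abc)^\omega$, the standard words are $a$, $ab$, $abac$, $abacaba,\dots$, and $\delta_2$ is the total frequency of $aa$, $ac$ and $ca$. Here $\mu_2(ac)u_2=abaabacaba$ and $\mu_2(ca)u_2=abacabaaba$. Their prefixes of length $j$ are anagrams except for $j=4,5,6$, so $H_2(a,c)=3$.
\end{xmpl}

In the next two proofs, we omit the index $n$ from $\mu_n$, $u_n$, $\ell_n$ and $h_n$.

\begin{lmm}\label{L:meaning}
For all letters $a$, $c$, we have $H_n(a,c)=\rho_n^c(a,c)=\rho_n^a(a,c)$. Moreover, for $n_r\le n\le n_{r+1}$,
\begin{equation}\label{E:delta}
\delta_r=\sum_{c\ne z_r}f_n(c)H_n(z_r,c).
\end{equation}
\end{lmm}

\begin{proof}
The words $\mu(ac)u$ and $\mu(ca)u$ both begin with $u$, and $\mu(ac)$ is an anagram of $\mu(ca)$. So every $j$ counted by $H_n(a,c)$ satisfies $\ell<j<h(a)+h(c)$. Since $h(a)\le\ell+1$, such a $j$ lies in both of the intervals
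\[
(\ell,\ \ell+h(c)]\qquad\mbox{and}\qquad[h(a),\ h(a)+h(c)).
\]
The words $\mu(ca)u$ and $\mu(cc)u$ have the common prefix $\mu(c)u$, of length $\ell+h(c)$. Using the first interval, we get $H_n(a,c)=\rho_n^c(a,c)$. The other equality follows by symmetry.

Now consider a block $\mu(c)$ of level $n$ and an integer $t$ with $0\le t<h(c)$. Let $v$ be the factor of $\bs$ of length $h(a)$ that starts $t$ letters after the start of this block, and let $j=t+h(a)$. The block is followed by $u$, and $j\le h(c)+\ell$. Hence
\[
P_j(\mu(ca)u)=P_t(\mu(c))\,v,\qquad P_j(\mu(ac)u)=\mu(a)\,P_t(\mu(c)).
\]
So $v$ is an anagram of $\mu(a)$ exactly when $j$ is not counted by $H_n(a,c)$. As $t$ varies, $j$ runs through the second interval. The block therefore contains exactly $H_n(a,c)$ positions at which $v$ is not an anagram of $\mu(a)$. Taking $a=z_r$ gives \eqref{E:delta}.
\end{proof}

Although no finite list of words describes these comparisons at all levels, the pseudo-metrics obey an exact linear recurrence.

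\begin{lmm}\label{L:rec}
Let $x=x_{n+1}$. Then $\rho_{n+1}^x=\rho_n^x$. For $c\ne x$, let $\pi$ be the map on $\cA$ that sends $x$ to $c$ and fixes the other letters. Then
\[
\rho_{n+1}^c(a,b)=\rho_n^x(a,b)+\rho_n^c\bigl(\pi(a),\pi(b)\bigr)\qquad\mbox{for all }a,b\in\cA .
\]
\end{lmm}

\begin{proof}
Let $c$ be any letter. For each letter $a$, put $V_a=\mu(R_x(ac))u$. We have
\[
\mu_{n+1}(ac)u_{n+1}=\mu\bigl(L_x(ac)x\bigr)u=\mu(x)V_a,\qquad \ell_{n+1}=\ell+h(x).
\]
So $\rho_{n+1}^c(a,b)$ counts the $j$ with $\ell<j\le\ell+h_{n+1}(c)$ such that $P_j(V_a)$ and $P_j(V_b)$ are not anagrams.

Suppose first that $j\le\ell+h(x)$. Then $P_j(V_a)=P_j(\mu(ax)u)$. Indeed, if $a\ne x$, the word $R_x(ac)$ begins with $ax$; and if $a=x$, both $V_a$ and $\mu(ax)u$ begin with $\mu(x)u$. These values of $j$ thus contribute $\rho_n^x(a,b)$. If $c=x$, there are no other values.

If $c\ne x$, the other values are $j=h(x)+i$ with $\ell<i\le\ell+h(c)$. We claim that $P_j(V_a)$ is an anagram of $\mu(x)P_i(\mu(\pi(a)c)u)$.
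\begin{itemize}
\item If $a=x$, then $V_a$ begins with $\mu(x)\mu(c)u$, and $P_i(\mu(c)u)=P_i(\mu(cc)u)$.
\item If $a\ne x$, then $V_a$ begins with $\mu(a)\mu(x)\mu(c)u$, and $i\ge\ell+1\ge h(a)$. With $v=P_{i-h(a)}(\mu(c)u)$, we get $P_j(V_a)=\mu(a)\mu(x)v$ and $P_i(\mu(ac)u)=\mu(a)v$.
\end{itemize}
This proves the claim, so these values of $j$ contribute $\rho_n^c(\pi(a),\pi(b))$.
\end{proof}

Together with Lemma~\ref{L:meaning}, this gives:

\begin{crllr}\label{C:rec}
Let $x=x_{n+1}$, and let $a$, $b$, $c$ be letters different from $x$. Then
\begin{align*}
H_{n+1}(x,a)&=H_n(x,a), & H_{n+1}(a,b)&=H_n(a,b)+\rho_n^x(a,b),\\
\rho_{n+1}^c(x,b)&=H_n(x,b)+H_n(c,b), & \rho_{n+1}^c(a,b)&=\rho_n^c(a,b)+\rho_n^x(a,b).
\end{align*}
\end{crllr}

\subsection{Useful lemmas}

For a pseudo-metric $\rho$ on $\cA$, we write
\[
(a|b)_c=\rho(c,a)+\rho(c,b)-\rho(a,b)\ge0 .
\]
This vanishes when $a=c$ or $b=c$, and it is additive in $\rho$.

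We attach three non-negative numbers to each change of letter in $\Delta$. For $r\ge2$, with $n=n_r$, $y=z_{r-1}$ and $x=z_r$, let
\begin{gather*}
\alpha_r=\sum_{a\ne x,y}f_n(a)H_{n-1}(x,a),\qquad \beta_r=f_{n+1}(x)H_n(x,y),\\
\gamma_r=\sum_{a\ne x}f_n(a)\,(x|a)_y ,
\end{gather*}
where $(x|a)_y$ is computed with $\rho_n^y$. We show that these three sequences are summable, and then that they dominate $\delta_r$.

\begin{lmm}\label{L:alpha}
$\sum_{r\ge2}\alpha_r\le(d-1)(d-2)/4$.
\end{lmm}

\begin{proof}
For pairwise different letters $a$, $b$, $c$, put
\[
K_n(a,c;b)=\rho_n^a(c,b)+\rho_n^c(a,b)-H_n(a,b)-H_n(c,b).
\]
Then $K_0=0$. Substituting the formulae of Corollary~\ref{C:rec} and $\rho^x_{n+1}=\rho^x_n$, we find
\begin{equation}\label{E:K}
K_{n+1}(a,c;b)=\begin{cases}
K_n(a,c;b)&\mbox{if }x_{n+1}\notin\{a,b,c\},\\
0&\mbox{if }x_{n+1}\in\{a,c\},\\
2H_n(a,c)&\mbox{if }x_{n+1}=b.
\end{cases}
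\end{equation}
In particular, $K_n\ge0$ for all $n$.

For letters $a$ and $c$, let $W_n^c(a)$ be the sum of $\rho_n^c$ over the unordered pairs of letters of $\cA\setminus\{a\}$. Define
\[
E_n=\sum_{c\in\cA}f_n(c)W_n^c(c).
\]
Then $E_n\ge0$ and $E_0=(d-1)(d-2)/2$.

Let $x=x_{n+1}$. By Lemma~\ref{L:rec}, $W_{n+1}^x(x)=W_n^x(x)$. For $c\ne x$, the map $\pi$ of that lemma is a bijection from $\cA\setminus\{c\}$ onto $\cA\setminus\{x\}$, so $W_{n+1}^c(c)=W_n^x(c)+W_n^c(x)$. Using \eqref{E:freq}, we obtain
\[
E_n-E_{n+1}=\sum_{c\ne x}f_n(c)\bigl(W_n^x(x)-W_n^x(c)+W_n^c(c)-W_n^c(x)\bigr).
\]
Inside the bracket, the pairs that contain neither $x$ nor $c$ cancel. What remains is
\[
E_n-E_{n+1}=\sum_{c\ne x}f_n(c)\sum_{b\ne x,c}K_n(x,c;b)\ \ge\ 0 .
\]
Now let $n=n_r$ with $r\ge2$, and keep only the terms with $b=x_n=z_{r-1}$. By the last case of \eqref{E:K}, we get $E_n-E_{n+1}\ge2\alpha_r$. Hence $2\sum\alpha_r\le E_0$.
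\end{proof}

\begin{lmm}\label{L:betagamma}
For $r\ge2$, we have $\delta_r=\delta_{r-1}+\alpha_r-\beta_r-\gamma_r$. Consequently,
\[
\sum_{r\ge2}(\beta_r+\gamma_r)\le\frac12+\frac{(d-1)(d-2)}4 .
\]
\end{lmm}

\begin{proof}
Let $n=n_r$, $y=z_{r-1}$ and $x=z_r$. For $a\ne x,y$, Corollary~\ref{C:rec} gives
\[
H_n(x,a)=H_{n-1}(x,a)+\rho_n^y(x,a)=H_{n-1}(x,a)+H_n(x,y)+H_n(y,a)-(x|a)_y .
\]
Formula \eqref{E:delta} holds at level $n$ for both $r$ and $r-1$. It yields
\begin{align*}
\delta_r&=\alpha_r-\gamma_r+H_n(x,y)\sum_{a\ne x}f_n(a)+\sum_{a\ne x,y}f_n(a)H_n(y,a),\\
\delta_{r-1}&=H_n(x,y)f_n(x)+\sum_{a\ne x,y}f_n(a)H_n(y,a).
\end{align*}
Subtracting and using \eqref{E:freq} gives the identity. The bound follows by summation from Lemma~\ref{L:alpha}, since $\delta_r\ge0$ and $\delta_1=\sum_{a\ne z_1}f_0(a)\le1/2$.
\end{proof}

\begin{lmm}\label{L:dominate}
For $r\ge1$, let $g_r=f_{n_{r+1}}(z_{r+1})\,H_{n_{r+1}}(z_r,z_{r+1})$. Then
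\begin{align}
\delta_r&\le3g_r+2g_{r+1}+\alpha_{r+2},\label{E:dom1}\\
g_r&\le2\beta_{r+1}+\beta_{r+2}+2\gamma_{r+1}+\gamma_{r+2}.\label{E:dom2}
\end{align}
\end{lmm}

\begin{proof}
Put $x=z_r$, $y=z_{r+1}$ and $z=z_{r+2}$; it may happen that $z=x$. Put also $m=n_{r+1}$, $m'=n_{r+2}$, $f=f_m$ and $\rho=\rho_m^x=\rho_{m-1}^x$. In this proof, the symbols $(\cdot|\cdot)_\cdot$ refer to $\rho$.

Let $S=\sum_{a\ne y,z}f(a)$. By \eqref{E:freq}, we have $f_{m'}(a)=f(a)$ for $a\ne y$, and
\[
f(y)=f_{m+1}(y)+f(z)+S,\qquad f(z)=f_{m'+1}(z)+f_{m'}(y)+S .
\]
As $f_{m'}(y)\le f_{m+1}(y)$, it follows that
\begin{equation}\label{E:fS}
S\le f(z)\le f(y)\le2f_{m+1}(y)+f_{m'+1}(z)+2S .
\end{equation}

By Corollary~\ref{C:rec}, $H_n(a,b)\ge\rho(a,b)$ for all letters $a$, $b$ and all $n\ge m$. By Lemma~\ref{L:rec}, $\rho_{m'}^y=\rho_m^y$ is the sum of $\rho$ and another pseudo-metric. Therefore
\begin{align*}
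g_r&=f(y)\rho(x,y), & g_{r+1}&\ge f(z)\rho(y,z),\\
\beta_{r+1}&=f_{m+1}(y)\rho(x,y), & \beta_{r+2}&\ge f_{m'+1}(z)\rho(y,z),\\
\gamma_{r+1}&=\sum_{a\ne y}f(a)(y|a)_x, & \gamma_{r+2}&\ge\sum_{a\ne y,z}f(a)(z|a)_y,\\
\delta_r&=\sum_af(a)\rho(x,a), & \alpha_{r+2}&\ge\sum_{a\ne y,z}f(a)\rho(z,a).
\end{align*}

To prove \eqref{E:dom1}, use $\rho(x,a)\le\rho(x,z)+\rho(z,a)$ for $a\ne y,z$, and then \eqref{E:fS}:
\begin{align*}
\delta_r&\le g_r+(f(z)+S)\rho(x,z)+\alpha_{r+2}\\
&\le g_r+2f(z)\bigl(\rho(x,y)+\rho(y,z)\bigr)+\alpha_{r+2}\ \le\ 3g_r+2g_{r+1}+\alpha_{r+2}.
\end{align*}

To prove \eqref{E:dom2}, multiply the last inequality of \eqref{E:fS} by $\rho(x,y)$. The first of the three resulting terms is $2\beta_{r+1}$. Since $\rho(x,y)\le(y|z)_x+\rho(y,z)$ and $f_{m'+1}(z)\le f(z)$, the second is at most $\gamma_{r+1}+\beta_{r+2}$. For the third, observe that every letter $a$ satisfies
\[
(y|a)_x+(y|z)_x+(z|a)_y=2\rho(x,y)+(a|z)_x\ge2\rho(x,y).
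\]
Multiply by $f(a)$ and sum over $a\ne y,z$. Since $S\le f(z)$, we get $2S\rho(x,y)\le\gamma_{r+1}+\gamma_{r+2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:anagrams}}

Let $n=n_r$. We have $H_n(z_r,c)=\rho_n^{z_r}(z_r,c)\le|w_r|$. Applying \eqref{E:freq} $k_r$ times gives $f_n(z_r)\ge k_r\sum_{c\ne z_r}f_n(c)$. Since $f_n(z_r)|w_r|\le1$, formula \eqref{E:delta} yields $\delta_r\le1/k_r$.

Let $M=\frac12+\frac14(d-1)(d-2)$. By \eqref{E:dom2} and Lemma~\ref{L:betagamma}, $\sum g_r\le3M$. By \eqref{E:dom1} and Lemma~\ref{L:alpha},
\[
\sum_{r\ge1}\delta_r\le15M+\frac{(d-1)(d-2)}4=\frac{15}2+4(d-1)(d-2)\le4d^2 . \qquad\qed
\]

\section{All episturmian systems are rigid and of rank one}\label{S:rankone}

\subsection{From anagrams to approximate periods}

Because Theorem~\ref{T:anagrams} counts anagrams, it passes to morphic images.

\begin{prpstn}\label{P:periods}
For all $r$, $D(p_r)\le2\Lambda\delta_r$.
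\end{prpstn}

\begin{proof}
Let $h=|w_r|$. Call a position $i$ of $\bs$ {\em good} if the factors of length $h$ at positions $i$ and $i+1$ are both anagrams of $w_r$. In that case $\bs_i=\bs_{i+h}$ and $|\varphi(\bs_i\cdots\bs_{i+h-1})|=p_r$. So the word $\varphi(\bs_i)$ produced by position $i$ reappears in $\bt$ exactly $p_r$ letters later. The other positions of $\bs$ have density at most $2\delta_r$, and each produces between $1$ and $\Lambda$ letters of $\bt$.
\end{proof}

\subsection{Quasiperiods and rank one}

If $D(p)$ is small, then most long factors of $\bt$ are close to a power of a word of length $p$. This word could vary from place to place. A quasiperiod of length comparable to $p$ forces it to be the same everywhere. The resulting towers are in the spirit of the periodic approximations of Katok and Stepin \cite{KS}.

\begin{thrm}\label{T:rankone}
The system of $\bt$ is rigid along the whole sequence $(p_r)$, and $T^{p_r}\xi\to\xi$ for $\nu$-almost every $\xi$. Moreover, it has rank one. In particular, the system of every aperiodic episturmian word is rigid and of rank one.
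\end{thrm}

\begin{proof}
By Theorem~\ref{T:anagrams} and Proposition~\ref{P:periods}, $\sum D(p_r)<\infty$. Rigidity follows from \eqref{E:cyl}, and the almost sure convergence from the Borel--Cantelli lemma.

For rank one, it suffices to treat the partition of $X$ according to the word $\xi_{-m}\cdots\xi_m$, for an arbitrary $m$. Fix $\varepsilon>0$, put $K=2\Lambda$, and fix an integer $M>K$ with $K/M<\varepsilon$. Let $r$ be large, $p=p_r$ and $q=\varphi(u_{n_r})$. By Theorem~\ref{T:GLR}, $q$ is a quasiperiod of $\bt$. By Fact~\ref{F:basic}, $w_r$ is a prefix of $u_{n_r}$. With Lemma~\ref{L:lengths}, this gives $p\le|q|\le Kp$.

By Rokhlin's lemma, there is a set $G$ such that $G,TG,\dots,T^{Mp-1}G$ are disjoint and have total measure greater than $1-\varepsilon$. For $\xi\in G$, let $t(\xi)$ be the first non-negative position at which $q$ occurs in $\xi$. Since $q$ is a quasiperiod, $t(\xi)<Kp$. Define
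\[
F=\{T^{t(\xi)+jp}\xi\mid\xi\in G,\ 0\le j<M-K\}.
\]
The sets $F,TF,\dots,T^{p-1}F$ are disjoint. Their total measure is $(M-K)p\,\nu(G)>1-2\varepsilon$.

Write $q=q_0q_1\cdots$. Let $B$ be the set of points $\eta$ that lie in some $T^iF$, with $0\le i<p$, and satisfy $\eta_0\ne q_i$. Such a point has the form $\eta=T^{t(\xi)+jp+i}\xi$, and $\xi_{t(\xi)+i}=q_i$. So $\eta_{-lp}\ne\eta_{-lp+p}$ for some $l$ with $1\le l\le j$. Hence $\nu(B)\le MD(p)$.

Suppose that $\eta\in T^iF$ with $m\le i<p-m$, and that $T^l\eta\notin B$ for $|l|\le m$. Then $\eta_{-m}\cdots\eta_m=q_{i-m}\cdots q_{i+m}$, a word which depends only on $i$. The remaining points of $X$ have measure at most
\[
2\varepsilon+\frac{2m}p+(2m+1)MD(p),
\]
and this is less than $3\varepsilon$ for large $r$. So each atom of the partition is within $3\varepsilon$ of a union of sets $T^iF$. The last assertion follows from Fact~\ref{F:reduction}.
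\end{proof}

A system of rank one has simple spectrum (see \cite{Fe}), and every automorphism commuting with it is a weak limit of its powers \cite{Ki}. The weak closure of the powers of a rigid aperiodic transformation is a Polish group without isolated points. Hence:

\begin{crllr}
The system of every aperiodic episturmian word has simple spectrum. Its centralizer is the weak closure of the powers of the shift, and is an uncountable abelian group.
\end{crllr}

\begin{note}
When the $k_r$ are unbounded, the easy bound $\delta_r\le1/k_r$ already gives rank one, and rigidity along a subsequence. The convergence of $\sum\delta_r$ is needed for bounded $k_r$, for the statements about the whole sequence $(p_r)$, and throughout the next section.
\end{note}

\section{Spectral measures of episturmian words}\label{S:spectrum}

For a finite measure $\sigma$ on $\TT$, let $\cN(\sigma,N,\varepsilon)$ be the least number of arcs of length $1/N$ whose union has measure at least $(1-\varepsilon)\sigma(\TT)$. If $\sigma$ is purely atomic, this number is bounded as $N\to\infty$. For Lebesgue measure it grows linearly.

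\subsection{The spectrum has dimension zero}

We can now state our main theorem. By Fact~\ref{F:reduction}, it applies to every aperiodic episturmian word.

\begin{thrm}\label{T:dimension}
Let $\sigma$ be the diffraction measure of $\bt$, or the spectral measure of any function in $L^2(X,\nu)$. For every $\varepsilon>0$, there is a constant $C$ such that
\[
\cN(\sigma,N,\varepsilon)\le\exp\Bigl(C\,\frac{\log N}{\log\log N}\Bigr)\qquad\mbox{for all }N\ge3 .
\]
Moreover, a single subset of $\TT$ of Hausdorff dimension zero carries all these measures.
\end{thrm}

It is enough to treat one measure. Let $v_1,v_2,\dots$ be the non-empty factors of $\bt$, let $\sigma_i$ be the spectral measure of the indicator of $[v_i]$, and put
\[
\tau=c\sum_{i\ge1}2^{-i}|v_i|^{-1}\sigma_i ,
\]
where $c$ is chosen so that $\tau(\TT)=1$. The shifts of these indicators span a dense subspace of $L^2(X,\nu)$. So every measure $\sigma$ in the theorem is absolutely continuous with respect to $\tau$, and it suffices to prove the theorem for $\tau$. By \eqref{E:cyl},
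\begin{equation}\label{E:cos}
\int(1-\cos2\pi n\theta)\,d\tau(\theta)\le c\,D(n)\qquad\mbox{for all }n .
\end{equation}

Applied directly, \eqref{E:cos} would give a bound of order $t^{-2}$ in the next lemma. The subadditivity of $D$ improves this to $t^{-1}$, which is what we need for large partial quotients.

\begin{lmm}\label{L:tail}
For every integer $p$ and every $t>0$, we have $\tau\{\theta\mid\|p\theta\|\ge t\}\le cD(p)/t$.
\end{lmm}

\begin{proof}
Let $J=\lceil1/t\rceil$. If $\|p\theta\|\ge t$, then $|\sum_{0\le j<J}e(jp\theta)|\le1/(2t)\le J/2$. So the average of $1-\cos2\pi jp\theta$ over $0\le j<J$ is at least $1/2$. By \eqref{E:cos} and \eqref{E:subadd}, the integral of this average is at most $cD(p)(J-1)/2\le cD(p)/(2t)$.
\end{proof}

We now encode $\theta$ by the integers nearest to the numbers $p_r\theta$. This device goes back to Erd\H{o}s and Kahane \cite{Ka}, and was applied to substitutions by Bufetov and Solomyak \cite{BS}.

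Write $\langle t\rangle$ for the integer nearest to $t$, with a fixed rule for ties. Identify $\TT$ with $[0,1)$, and put
\[
\lambda_r=\frac{p_{r+1}}{p_r},\qquad m_r(\theta)=\langle p_r\theta\rangle,\qquad j_r(\theta)=m_{r+1}(\theta)-\bigl\langle\lambda_rm_r(\theta)\bigr\rangle .
\]
The integer $m_R$ is determined by $m_1\in\{0,\dots,p_1\}$ and $j_1,\dots,j_{R-1}$. By Lemma~\ref{L:lengths} and Proposition~\ref{P:periods}, there is a constant $C_1$ such that
\[
4c\bigl(\lambda_rD(p_r)+D(p_{r+1})\bigr)\le\eta_r,\qquad\mbox{where }\ \eta_r=C_1(k_r\delta_r+\delta_{r+1}).
\]
Note that $\eta_r\le2C_1$ by Theorem~\ref{T:anagrams}.

\begin{lmm}\label{L:digits}
For every integer $t\ge1$, we have $\tau\{|j_r|\ge t\}\le\eta_r/t$. Hence
\[
\int\log(1+|j_r|)\,d\tau\le2\eta_r .
\]
\end{lmm}

\begin{proof}
We have $|m_{r+1}-\lambda_rm_r|\le\lambda_r\|p_r\theta\|+\|p_{r+1}\theta\|$. If both terms on the right are less than $1/4$, then $j_r=0$. So the case $t=1$ follows from Lemma~\ref{L:tail}. In general $|j_r|\le\lambda_r\|p_r\theta\|+1$. For $t\ge2$, the same lemma gives $\tau\{|j_r|\ge t\}\le c\lambda_rD(p_r)/(t-1)\le\eta_r/t$. Finally, the integral equals $\sum_{t\ge1}\log(1+1/t)\,\tau\{|j_r|\ge t\}$, which is at most $\eta_r\sum t^{-2}$.
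\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:dimension}$]
We may assume that $N$ is large. Let $L=\log N$, and let $R$ be such that $p_R\le N<p_{R+1}$. By Lemma~\ref{L:lengths},
\[
\sum_{r<R}\log(1+k_r/2)\le L .
\]
In particular $R\le3L$. Call an index $r<R$ {\em long} if $k_r>\sqrt L$, and {\em short} otherwise. The same inequality shows that there are $O(L/\log L)$ long indices. By Theorem~\ref{T:anagrams},
\begin{equation}\label{E:short}
\sum_{r\ \mathrm{short}}\eta_r\le4d^2C_1(\sqrt L+1).
\end{equation}

For $j\in\ZZ$, define a cost
\[
\omega_r(j)=\begin{cases}2\log(1+|j|)+\log L&\mbox{if $r$ is short and $j\ne0$,}\\ 2\log(1+|j|)&\mbox{otherwise.}\end{cases}
\]
The sum $\sum_je^{-\omega_r(j)}$ is at most $3$ if $r$ is long, and at most $1+2/L$ if $r$ is short. So for any $Q$, the number of tuples $(j_1,\dots,j_{R-1})\in\ZZ^{R-1}$ with $\sum_r\omega_r(j_r)\le Q$ is at most
\[
e^Q\prod_{r<R}\sum_{j\in\ZZ}e^{-\omega_r(j)}\le\exp\bigl(Q+O(L/\log L)\bigr).
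\]
On the other hand, by Lemma~\ref{L:digits} and \eqref{E:short},
\[
\int\sum_{r<R}\omega_r(j_r(\theta))\,d\tau\le\sum_{r\ \mathrm{long}}4\eta_r+(4+\log L)\sum_{r\ \mathrm{short}}\eta_r=O(L/\log L).
\]
By Markov's inequality, the total cost is $O(L/(\varepsilon\log L))$ outside a set of measure $\varepsilon/2$. Outside this set, $m_R$ therefore takes at most $\exp(C'L/\log L)$ values, where $C'$ does not depend on $N$.

Let $t=4C_1/\varepsilon$. By Lemma~\ref{L:tail}, the set on which $\|p_R\theta\|\ge t/\lambda_R$ has measure at most $\eta_R/t\le\varepsilon/2$. Outside it, $|\theta-m_R/p_R|<t/p_{R+1}<t/N$. So $\lceil2t\rceil$ arcs of length $1/N$ suffice for each value of $m_R$. This proves the bound.

For the last assertion, choose $N_i\to\infty$ and sets $Y_i$ with $\tau(Y_i)\ge1-2^{-i}$, where $Y_i$ is a union of at most $N_i^{1/i}$ arcs of length $1/N_i$. Each set $\bigcap_{i\ge k}Y_i$ has Hausdorff dimension zero, and the union of these sets has full $\tau$-measure.
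\end{proof}

\begin{rmrk}\label{R:discrete}
Suppose that $\sum k_r\delta_r<\infty$. By Lemma~\ref{L:digits} and the Borel--Cantelli lemma, for $\tau$-almost every $\theta$ we have $j_r(\theta)=0$ for all large $r$. Since $\theta=\lim m_r/p_r$, there are only countably many such $\theta$, and the spectrum is discrete. By Theorem~\ref{T:anagrams}, this applies on any alphabet when the weak partial quotients are bounded. For three letters, compare \cite[Theorem~3.8]{BST} and \cite{ACFH}.
\end{rmrk}

\subsection{The bound is optimal}

\begin{thrm}\label{T:sharp}
Let $\bs$ be the Arnoux-Rauzy word over $\{a,b,c\}$ for which $z_1z_2z_3\cdots=(abc)^\omega$, $k_1=1$, and $k_r=12r^2$ for $r\ge2$. There is a constant $c_0>0$ such that, for all large $N$,
\[
\cN\Bigl(\sigma_\bs,N,\frac1{48}\Bigr)\ge\exp\Bigl(c_0\,\frac{\log N}{\log\log N}\Bigr).
\]
\end{thrm}

In this subsection $\varphi$ is the identity, $\sigma=\sigma_\bs$, and $e_r=k_rp_r$. The blocks of level $n_r$ are $w_r$, $w_r'=\mu_{n_r}(z_{r+1})$ and $w_r''=\mu_{n_r}(z_{r+2})$. They satisfy
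\begin{equation}\label{E:blocks}
w_{r+1}=w_r^{k_r}w_r',\qquad w_{r+1}'=w_r^{k_r}w_r'',\qquad w_{r+1}''=w_r .
\end{equation}
We first show that $e_r$, unlike $p_r$, is far from being a period.

\begin{lmm}\label{L:far}
For $r\ge3$, we have $\sigma\{\theta\mid\|e_r\theta\|\ge1/12\}\ge1/12$.
\end{lmm}

\begin{proof}
By \eqref{E:blocks}, $|w_r'|=p_{r+1}-e_r$ for all $r$, and $|w_{r+1}'|=e_r+p_{r-1}$ for $r\ge2$. Hence
\[
e_r+e_{r+1}=p_{r+2}-p_{r-1}\qquad(r\ge2).
\]
Since $p_1=1$ and $|w_2'|=p_2=2$, we get $e_2=p_3-p_2$ and $e_3=p_4-p_3+p_2-1$. Applying \eqref{E:subadd} to these relations gives
\[
D(e_r)\ge D(1)-2\sum_{i\ge2}D(p_i)\qquad(r\ge3).
\]
By Proposition~\ref{P:periods} and Theorem~\ref{T:anagrams}, $2\sum_{i\ge2}D(p_i)\le4\sum_{i\ge2}1/k_i<1/3$.

Each occurrence of $b$ or $c$ in $\bs$ lies between two occurrences of $a$, so $D(1)=2(f_0(b)+f_0(c))$. By \eqref{E:freq}, $f_1(a)\le f_1(b)=f_0(b)$, and so $f_0(a)\le2(f_0(b)+f_0(c))$. Hence $D(1)\ge2/3$, and
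\[
\int(1-\cos2\pi e_r\theta)\,d\sigma=D(e_r)\ge\frac13 .
\]
The integrand is at most $2$, and it is less than $1/6$ when $\|e_r\theta\|<1/12$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:sharp}$]
Let $R$ be the largest integer with $p_{2R}\le N$. By Lemma~\ref{L:lengths}, $R=O(\log N)$ and $\log N=O(R\log R)$. So $R$ is at least a constant times $\log N/\log\log N$. Also $p_R/N\le2^{-R}$.

Let $I(\theta)$ be the set of indices $r$ with $3\le r<R$ and $\|e_r\theta\|\ge1/12$. By Lemma~\ref{L:far}, the mean of $|I(\theta)|$ is at least $(R-3)/12$. Since $|I(\theta)|\le R-3$, the set
\[
\Theta=\{\theta\mid|I(\theta)|\ge(R-3)/24\}
\]
has measure $\sigma(\Theta)\ge1/24$.

Fix $\theta\in\Theta$. We estimate $\sigma$ near $\theta$ by twisted sums, as in \cite{BS}. For a word $v=v_0\cdots v_{n-1}$, let $\Phi(v)\in\mathbb C^3$ be the vector whose coordinate at a letter $x$ is $\sum_{j\,:\,v_j=x}e(-j\theta)$, and let $|\Phi(v)|$ be its Euclidean norm. Let $M_r$ be the largest of $|\Phi(w_r)|$, $|\Phi(w_r')|$ and $|\Phi(w_r'')|$, so that $M_1=1$.

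Put $\kappa=\cos(\pi/24)$. If $r\in I(\theta)$, then $k_r$ is even and $\|e_r\theta/2\|\ge1/24$. So
\[
\Bigl|\sum_{0\le j<k_r}e(jp_r\theta)\Bigr|=\bigl|1+e(e_r\theta/2)\bigr|\cdot\Bigl|\sum_{0\le j<k_r/2}e(jp_r\theta)\Bigr|\le\kappa k_r .
\]
By \eqref{E:blocks}, $M_{r+1}\le(\kappa k_r+1)M_r$ for $r\in I(\theta)$, and $M_{r+1}\le(k_r+1)M_r$ for every $r$. Since $\sum1/k_r$ converges and $p_R\ge\prod_{r<R}k_r$, we obtain
\[
M_R=O(\kappa^{R/24}p_R).
\]
Here and below the implied constants are absolute.

Let $v$ be a factor of $\bs$ of length $N$. It consists of complete blocks of level $n_R$ and at most two incomplete ones. Each block has length at most $\ell_{n_R}+1\le 2p_R$. Of any two consecutive blocks, one is $w_R$, so there are at most $2N/p_R+1$ complete blocks. Hence
\[
\frac{|\Phi(v)|}N\le\Bigl(\frac2{p_R}+\frac1N\Bigr)M_R+\frac{4p_R}N=O(\kappa^{R/24}).
\]
By the definition of $\sigma$,
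\[
\int\Bigl|\frac1N\sum_{0\le j<N}e(j(\theta'-\theta))\Bigr|^2d\sigma(\theta')=\int_X\frac{|\Phi(\xi_0\cdots\xi_{N-1})|^2}{N^2}\,d\nu(\xi)=O(\kappa^{R/12}).
\]
The integrand on the left is at least $4/\pi^2$ when $\|\theta'-\theta\|\le1/(2N)$. So the arc of radius $1/(2N)$ centred at any point of $\Theta$ has measure $O(\kappa^{R/12})$.

Cutting an arc $J$ of length $1/N$ into two halves, we deduce that $\sigma(J\cap\Theta)=O(\kappa^{R/12})$. A union of arcs of measure at least $47/48$ meets $\Theta$ in a set of measure at least $1/48$. The number of arcs is therefore at least a constant times $\kappa^{-R/12}$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{T:rankone} does not extend to all words of complexity $2n+1$. Indeed, some exchanges of three intervals are not rigid \cite{dJ2}, and some are not of rank one \cite{BCF}. In our proof, the episturmian structure is used through Lemma~\ref{L:rec} and through the quasiperiods. It would be interesting to know for which other families of $S$-adic words the pseudo-metrics $\rho_n^c$ obey a recurrence with a monotone quantity like $E_n$.

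We do not characterize the episturmian words with discrete spectrum. Remark~\ref{R:discrete} gives the sufficient condition $\sum k_r\delta_r<\infty$, whose terms can be computed from the frequencies and from Lemma~\ref{L:rec}. By Theorem~\ref{T:sharp}, discreteness can already fail when $k_r$ grows quadratically. Theorem~\ref{T:dimension} shows that, up to the value of the constant, no episturmian spectrum is more spread out than the one in that example.

\footnotesize
\begin{thebibliography}{99}

\bibitem{ACFH} P.~Arnoux, J.~Cassaigne, S.~Ferenczi, P.~Hubert, Arnoux-Rauzy interval exchanges, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 23 (2022), 233--264.

\bibitem{AR} P.~Arnoux, G.~Rauzy, Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, {\em Bull. Soc. Math. France} 119 (1991), 199--215.

\bibitem{Ba} M.~Barge, Pure discrete spectrum for a class of one-dimensional substitution tiling systems, {\em Discrete Contin. Dyn. Syst.} 36 (2016), 1159--1173.

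\bibitem{BCF} V.~Berth\'e, N.~Chekhova, S.~Ferenczi, Covering numbers: arithmetics and dynamics for rotations and interval exchanges, {\em J. Anal. Math.} 79 (1999), 1--31.

\bibitem{BJS} V.~Berth\'e, T.~Jolivet, A.~Siegel, Substitutive Arnoux-Rauzy sequences have pure discrete spectrum, {\em Unif. Distrib. Theory} 7 (2012), 173--197.

\bibitem{BST} V.~Berth\'e, W.~Steiner, J.~M.~Thuswaldner, Geometry, dynamics, and arithmetic of $S$-adic shifts, {\em Ann. Inst. Fourier} 69 (2019), 1347--1409.

\bibitem{BS} A.~I.~Bufetov, B.~Solomyak, On the modulus of continuity for spectral measures in substitution dynamics, {\em Adv. Math.} 260 (2014), 84--129.

\bibitem{CFM} J.~Cassaigne, S.~Ferenczi, A.~Messaoudi, Weak mixing and eigenvalues for Arnoux-Rauzy sequences, {\em Ann. Inst. Fourier} 58 (2008), 1983--2005.

\bibitem{CFZ} J.~Cassaigne, S.~Ferenczi, L.~Q.~Zamboni, Imbalances in Arnoux-Rauzy sequences, {\em Ann. Inst. Fourier} 50 (2000), 1265--1276.

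\bibitem{CHM} N.~Chekhova, P.~Hubert, A.~Messaoudi, Propri\'et\'es combinatoires, ergodiques et arithm\'etiques de la substitution de Tribonacci, {\em J. Th\'eor. Nombres Bordeaux} 13 (2001), 371--394.

\bibitem{dJ1} A.~del Junco, Transformations with discrete spectrum are stacking transformations, {\em Canad. J. Math.} 28 (1976), 836--839.

\bibitem{dJ2} A.~del Junco, A family of counterexamples in ergodic theory, {\em Israel J. Math.} 44 (1983), 160--188.

\bibitem{DJP} X.~Droubay, J.~Justin, G.~Pirillo, Episturmian words and some constructions of de Luca and Rauzy, {\em Theoret. Comput. Sci.} 255 (2001), 539--553.

\bibitem{Fe} S.~Ferenczi, Systems of finite rank, {\em Colloq. Math.} 73 (1997), 35--65.

\bibitem{GLR} A.~Glen, F.~Lev\'e, G.~Richomme, Quasiperiodic and Lyndon episturmian words, {\em Theoret. Comput. Sci.} 409 (2008), 578--600.

\bibitem{JP} J.~Justin, G.~Pirillo, Episturmian words and episturmian morphisms, {\em Theoret. Comput. Sci.} 276 (2002), 281--313.

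\bibitem{Ka} J.-P.~Kahane, Sur la distribution de certaines s\'eries al\'eatoires, {\em M\'em. Soc. Math. France} 25 (1971), 119--122.

\bibitem{KS} A.~B.~Katok, A.~M.~Stepin, Approximations in ergodic theory, {\em Russian Math. Surveys} 22:5 (1967), 77--102.

\bibitem{Ki} J.~King, The commutant is the weak closure of the powers, for rank-1 transformations, {\em Ergodic Theory Dynam. Systems} 6 (1986), 363--384.

\bibitem{MM} S.~Marcus, T.~Monteil, Quasiperiodic infinite words: multi-scale case and dynamical properties, arXiv:math/0603354 (2006).

\bibitem{MH} M.~Morse, G.~A.~Hedlund, Symbolic dynamics II. Sturmian trajectories, {\em Amer. J. Math.} 62 (1940), 1--42.

\bibitem{Ra} G.~Rauzy, Nombres alg\'ebriques et substitutions, {\em Bull. Soc. Math. France} 110 (1982), 147--178.

\bibitem{SS} V.~F.~Sirvent, B.~Solomyak, Pure discrete spectrum for one-dimensional substitution systems of Pisot type, {\em Canad. Math. Bull.} 45 (2002), 697--710.

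\bibitem{WW} Z.-X.~Wen, Z.-Y.~Wen, Some properties of the singular words of the Fibonacci word, {\em European J. Combin.} 15 (1994), 587--598.

\end{thebibliography}

\end{document}
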